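\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Navier--Stokes system with undamped modes]{Strict Lyapunov functions and stationary measures for the 2D Navier--Stokes system with undamped modes}
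\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the randomly forced Navier--Stokes system on a flat two-dimensional torus, with viscosity removed from a finite set $K$ of Fourier modes. Elgindi, Hu and \v Sver\'ak asked when such a system has a stationary measure. We prove that it has one if the noise excites an instability of every non-zero steady Euler flow supported in $K$. On the square torus this covers $K=\{\pm k\}$ for every $|k|>1$. We also prove existence, for any non-zero noise, when viscosity is removed from a typical eigenspace of the Laplacian, and non-existence when it is removed from the unique lowest mode of a torus. The proofs correct a conserved quantity by Matrosov-type functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
Let $\T^2$ be a flat torus and let $\Gamma$ be the set of its non-zero wave vectors. The \emph{square torus} is $\R^2/2\pi\Z^2$, for which $\Gamma=\Z^2\setminus\{0\}$. Fix a finite non-empty set $K=-K\subset\Gamma$, and let $\Pi$ be the projection to the Fourier modes from $K$. We consider the vorticity equation
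\begin{equation}\label{NS}
d\om+\big(B(\om,\om)+\nu A\om\big)\,dt=\sum_{j\ge1}b_j\,d\beta_j,\qquad A=-\Delta(I-\Pi),
\end{equation}
where $\nu>0$, $B(f,g)=u(f)\cdot\nabla g$ and $u(f)=\nabla^\perp\Delta^{-1}f$. The $\beta_j$ are independent standard Brownian motions. The real functions $b_j$ are smooth, have zero mean, do not all vanish, and satisfy $\sum\|b_j\|_{H^2}^2<\infty$. A mode $\ell\in\Gamma$ is called \emph{forced} if $\cos(\ell\cdot z)$ and $\sin(\ell\cdot z)$, $z\in\T^2$, are finite linear combinations of the $b_j$.

Viscosity does not act on the modes from $K$, so only the nonlinearity can remove energy from them. Elgindi, Hu and \v Sver\'ak \cite[Section 1]{EHS} asked for which $K$ and which forces the system still has a stationary measure. They singled out the case $K=\{\pm k\}$. They expected the solutions to stay bounded when $k$ is well above the forced frequencies, and to be unbounded when $k$ is a lowest mode, even if the force acts far from $k$ in Fourier space.

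We obtain three results, each valid for every $\nu>0$.

\smallskip
(i) Let $K$ be arbitrary. If every non-zero steady Euler flow supported in $K$ has a linear instability excited by the noise, then a stationary measure exists and has all moments (Theorem~\ref{t:unst}). On the square torus this holds for $K=\{\pm k\}$ with \emph{any} $|k|>1$, as soon as the modes $(1,0)$ and $(0,1)$ are forced. It also holds for sets $K$ of any size in general position (Corollary~\ref{c:gen}).

(ii) Let $K$ lie on a circle. Under a geometric condition on $K$, a stationary measure exists for any noise, with no assumption of instability (Theorem~\ref{t:shell}). On the square torus one may remove viscosity from a whole eigenspace of the Laplacian, for a set of eigenvalues of density one (Corollary~\ref{c:shell}).

(iii) Let $\pm k$ be the only shortest vectors of $\Gamma$ and $K=\{\pm k\}$. Then there is no stationary measure, under a mild condition which allows the noise to act arbitrarily far from $k$ (Theorem~\ref{t:non}).

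\smallskip
In (i) and (ii) the measure is unique if all modes are forced. For such a noise and, for instance, a rectangular torus with ratio of sides in $(1,2)$, the answer for $K=\{\pm k\}$ is complete: a stationary measure exists if and only if $k$ is not the lowest mode (Corollary~\ref{c:dich}). The cases that we do not decide, among them the lowest modes of the square torus, are listed in Section~\ref{s:open}.

Our approach comes from the work of Dymov, Lokutsievskiy and Sarychev \cite{DLS} on chains of rotators with one damped particle. Following Matrosov and Malisoff--Mazenc \cite{MM}, they make the energy a strict Lyapunov function at high energies by adding products of its consecutive Lie derivatives. To get sharp bounds they keep only well-chosen parts of these derivatives and weight them by powers of the energy. In (i) we use the products of Lie derivatives to show that a large solution which dissipates little stays near one steady flow. A comparison of two solutions then shows that the noise often prevents this. In (ii) we add to a combination of enstrophy and energy a weighted part of a Lie derivative, made of triads that join a low mode to a mode from $K$. In (iii) a corrector produces a function with strictly \emph{positive} drift.

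\subsection{Motivation: energy transfer to damped modes}
In turbulence, energy enters at scales where viscosity is negligible and the nonlinearity carries it to other scales. Existence of a stationary measure for \eqref{NS} is a rigorous form of the statement that this transfer keeps up with the input. For $K=\emptyset$ existence follows from the enstrophy balance \cite{KS}, and uniqueness is known for very degenerate noise \cite{HM}.

For $K\ne\emptyset$, the paper \cite{EHS} treats the unforced equation and shows that solutions approach the steady Euler flows supported in $K$. Such flows exist at every amplitude and dissipate nothing, which is the main difficulty of the forced problem on a torus.

The closest earlier result is due to Bedrossian and Liss \cite{BL}. They consider Galerkin truncations of \eqref{NS} with $K=\{\pm(m,0),\pm(0,n)\}$, where $m,n\ge2$ and $m\ne n$, and with all modes forced. They construct a stationary measure with moments of order less than $2/3$. Corollary~\ref{c:gen} covers this $K$ for the full equation, with two forced modes and with all moments. The paper \cite{BBCL} treats generic quadratic systems in $\R^d$ with more than $d/3$ damped modes and hyperbolic equilibria. From \cite{BL,BBCL} we take the plan of bounding the dissipation from below on short time intervals at high energy. We know of no earlier existence theorem for the untruncated equation \eqref{NS} on a torus.

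\subsection{Organization of the text}
Section~\ref{s:pre} contains general facts on stationary measures and on Euler flows with finitely many modes. Results (i), (ii) and (iii) are proved in Sections~\ref{s:unst}, \ref{s:shell} and \ref{s:non}, whose proofs are independent of each other. Section~\ref{s:open} discusses what remains open.

\section{Stationary measures and steady flows}\label{s:pre}

\subsection{Balance relations}
Let $H$ be the space of real zero-mean functions in $L^2(\T^2)$, with the normalized Lebesgue measure, norm $\|\cdot\|$ and scalar product $\la\cdot,\cdot\ra$. We write $\om=\sum\om_pe_p$ with $e_p=e^{ip\cdot z}$, and denote by $\Pi_N$ the projection to the modes $|p|\le N$. Throughout,
\[
x=\Pi\om,\qquad v=\om-x,\qquad Z=\|\om\|^2,\qquad E=\|(-\Delta)^{-1/2}\om\|^2 .
\]
By $c,C$ we denote positive constants which may change from line to line. We often use the relations
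\begin{equation}\label{Bfacts}
\la B(f,g),\phi\ra=-\la g,u(f)\cdot\nabla\phi\ra,\qquad \|u(f)\|_{L^\infty}\le C\|\nabla f\|,
\end{equation}
and, with $p\times q=p_1q_2-p_2q_1$,
\begin{equation}\label{cpq}
B(e_p,e_q)+B(e_q,e_p)=c(p,q)\,e_{p+q},\qquad c(p,q)=(p\times q)\big(|p|^{-2}-|q|^{-2}\big).
\end{equation}

Equation \eqref{NS} differs from the usual Navier--Stokes system by a bounded linear term, so the standard theory \cite[Chapter 2]{KS} applies. Solutions are unique and have paths in $C([0,t];H)\cap L^2(0,t;H^1)$. They depend continuously on $\om(0)\in H$ and on the path $\sum b_j\beta_j\in C([0,t];H^2)$, and they define a Feller semigroup $\fP_t$. For a function $f$ on $H$ we denote by $\Lc f$ the drift of $f(\om(t))$ in It\^o's formula, and by $[f]=\sum_j(Df\cdot b_j)^2$ the rate of its quadratic variation. The nonlinearity preserves $Z$ and $E$, so
\begin{equation}\label{bal}
\Lc Z=\sigma_Z-2\nu\|\nabla v\|^2,\qquad \Lc E=\sigma_E-2\nu\|v\|^2,
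\end{equation}
where $\sigma_Z=\sum Z(b_j)$ and $\sigma_E=\sum E(b_j)$. These relations give no control of $x$.

\begin{lem}\label{l:KB}
(a) If $\liminf_{t\to\infty}t^{-1}\int_0^t\fP_sZ(\om_0)\,ds<\infty$ for some $\om_0\in H$, then a stationary measure exists.

(b) If $f\ge0$ and $\limsup_{t\to\infty}t^{-1}\int_0^t\fP_sf\,ds\le C$ everywhere on $H$, then $\int f\,d\mu\le C$ for every stationary measure $\mu$.

(c) If all modes are forced, there is at most one stationary measure with $\int Z\,d\mu<\infty$.
\end{lem}

\begin{proof}
(a) We have $\|\nabla\om\|^2\le\|\nabla v\|^2+CZ$. By \eqref{bal} the time-averaged laws are tight in $H$ along a subsequence, and the Krylov--Bogoliubov argument applies.

(b) Apply the hypothesis to $\min(f,n)$, integrate against $\mu$ and let $n\to\infty$.

(c) We use the coupling argument of \cite{GMR}. It suffices to compare two ergodic measures $\mu,\mu'$ under which $Z$ is integrable. By \eqref{bal}, so is $\|\nabla\om\|^2$. Take initial conditions $\om_0,\om_0'$ for which Birkhoff's theorem holds almost surely, for $\mu$ and $\mu'$ respectively, for $\|\nabla\om\|^2$ and for a countable determining family of bounded Lipschitz functions. Let $\om$ solve \eqref{NS} from $\om_0$. Let $\om'$ start from $\om_0'$ and solve \eqref{NS} with the extra drift $\lambda\Pi_N\xi$, where $\xi=\om-\om'$. By \eqref{Bfacts}, for large $\lambda$ and $N^2\ge\lambda/\nu$,
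\[
\tfrac{d}{dt}\|\xi\|^2\le\big(-\lambda+C\|\nabla\om\|^2\big)\|\xi\|^2,
\]
with $C$ independent of $\lambda$ and $N$. So $\xi\to0$ exponentially, almost surely, if $\lambda$ is large. Now switch the extra drift off when $\int_0^t\|\xi\|^2$ reaches a large level. With positive probability this never happens. By Girsanov's theorem, the law of the modified process is absolutely continuous with respect to that of the solution from $\om_0'$. Hence the time averages for $\mu$ and $\mu'$ coincide, and $\mu=\mu'$.
\end{proof}

\subsection{Euler flows with finitely many modes}
Let $\Sigma=\{U\in\Pi H:\ B(U,U)=0\}$ be the cone of steady Euler flows supported in $K$.

\begin{prop}[{\cite[Theorem 5.1]{EHS}}]\label{p:EHS}
A solution of the Euler equation $\dot\om+B(\om,\om)=0$ supported on finitely many Fourier modes does not depend on time. Its Fourier support lies on a circle centred at the origin or on a line through the origin.
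\end{prop}

In \cite{EHS} this is stated for the square torus. The proof uses only \eqref{cpq} and the convex geometry of a finite symmetric subset of the plane, so it applies to every flat torus.

For $U\in\Sigma$ we set $L_U\xi=-B(U,\xi)-B(\xi,U)$. The first term is skew-adjoint in $H$ and the second is compact. So $L_U$ generates a group $e^{tL_U}$ which differs from a unitary group by compact operators. This group and its adjoint are bounded in every $H^m$, $m\ge 0$, locally uniformly in $t$.

The instability of Kolmogorov flows goes back to Meshalkin and Sinai \cite{MS}; see \cite{DLMVW,DM} for general wave vectors. We also need to know which modes excite it, so we include a proof.

\begin{lem}\label{l:Kolm}
Let $U=r\cos(k\cdot z+\varphi)$ with $r>0$, and let $\ell\in\Gamma$ be not parallel to $k$. Set $\rho(p)=1-|k|^2/|p|^2$.

(a) If an eigenfunction $\xi\in L^2$ of $L_U$ is supported on the modes $\ell+\Z k$ and has eigenvalue in $i\R$, then $\rho(p)\xi_p=0$ for all $p$.

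(b) If $|\ell|<|k|$, then $\|e^{tL_U}e_\ell\|$ grows exponentially.
\end{lem}

\begin{proof}
By a translation and a change of time we may take $U=e_k+e_{-k}$. Then
\begin{equation}\label{LU}
L_U=-u(U)\cdot\nabla\,(1+|k|^2\Delta^{-1}).
\end{equation}

(a) Rotate the coordinates so that $u(U)=(V(z_2),0)$, where $V''=-|k|^2V$. Write $\Delta^{-1}\xi=e^{i\alpha z_1}\psi(z_2)$. Here $\alpha\ne0$, and $\psi\in H^2_{loc}$ is periodic up to a unimodular factor. The eigenvalue problem is Rayleigh's equation
\[
(V-c)(\psi''-\alpha^2\psi)=V''\psi,\qquad c\in\R .
\]
For $c=0$ it says that $(1+|k|^2\Delta^{-1})\xi=0$, as claimed.

Let $c\ne0$. At a zero $z_*$ of $V-c$ we have $V''\ne0$, so $\chi=\psi/(V-c)$ is square integrable near $z_*$. As $\psi\in C^1$, it follows that $\psi=O(|z_2-z_*|)$. The equation reads $((V-c)^2\chi')'=\alpha^2(V-c)^2\chi$. Multiply it by $\bar\chi$ and integrate between consecutive zeros of $V-c$, or over a period if there are none. The boundary term $\psi'\bar\psi-V'|\psi|^2/(V-c)$ is periodic and tends to $0$ at the zeros. Thus $\int(V-c)^2(|\chi'|^2+\alpha^2|\chi|^2)=0$, and $\xi=0$.

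(b) Put $\rho_n=\rho(\ell+nk)$ and $g_n=\rho_n\xi_{\ell+nk}$. By \eqref{cpq},
\[
(L_U\xi)_{\ell+nk}=c_0(g_{n+1}-g_{n-1}),\qquad c_0=(k\times\ell)/|k|^2\ne0 .
\]
So $\dot\xi=L_U\xi$ implies $\dot g=Mg$, where $(Mg)_n=c_0\rho_n(g_{n+1}-g_{n-1})$. The line $\ell+\R k$ meets the disc $|p|\le|k|$ in a chord shorter than $2|k|$, and $\rho_0<0$. Hence $\rho_n\le0$ for at most one $n\ne0$, and this $n$ equals $\pm1$.

We let $M$ act on square summable sequences that vanish where $\rho_n$ does. It is bounded, and skew-adjoint for the non-degenerate form $(g,g')=\sum_{\rho_n\ne0}g_n\bar g'_n/\rho_n$, which has one or two negative squares. By Pontryagin's theorem \cite{Po}, such an operator has an invariant subspace whose dimension is the number of negative squares. So $Mh=\lambda h$ for some $h\ne0$.

If $\lambda=0$, then $h_{n+1}=h_{n-1}$ for all $n$ but at most one, which forces $h=0$. So $\lambda\ne 0$, and $\xi_{\ell+nk}=c_0(h_{n+1}-h_{n-1})/\lambda$ defines an eigenfunction of $L_U$ with $\rho_n\xi_{\ell+nk}=h_n$. By (a), $\Re\lambda\ne0$. Replacing $h_n$ by $(-1)^nh_n$ if necessary, we get $\Re\lambda<0$.

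We claim that $h_0\neq0$. Suppose that $h_0=0$; then $h_1=h_{-1}$. One of the half-lines $n\ge1$, $n\le-1$ carries only positive $\rho_n$, say the first. We have
\[
\Re\lambda\sum_{n\ge1}|h_n|^2/\rho_n=-c_0\Re(h_0\bar h_1)=0,
\]
so $h_{1}=h_{-1}=0$. Then $(h,h)>0$. But skew-adjointness gives $\Re\lambda\,(h,h)=0$, a contradiction.

Finally, for $\xi(0)=e_\ell$ we obtain $(g(t),h)=e^{-\bar\lambda t}(g(0),h)=e^{-\bar\lambda t}\bar h_0$, which grows exponentially.
\end{proof}

\section{Unstable steady flows}\label{s:unst}

\subsection{Lyapunov function and stationary measure}
In this section $K$ is any finite symmetric set.

\begin{asmp}\label{a:1}
For every $U\in\Sigma\setminus\{0\}$ there is $j$ such that
\[
\limsup_{t\to\infty}t^{-1}\log\|e^{tL_U}b_j\|>0 .
\]
\end{asmp}

If all modes are forced, this says only that each $L_U$ has an eigenvalue with positive real part.

\begin{thm}\label{t:unst}
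Let Assumption~\ref{a:1} hold. Then for any $\gamma\ge1$ and $0<a<1/2$ there are $c,C>0$ such that
\begin{equation}\label{drift}
\fP_1Z^\gamma\le Z^\gamma-cZ^{\gamma-a}+C .
\end{equation}
Equation \eqref{NS} has a stationary measure, and $Z$ has moments of all orders under every stationary measure. If all modes are forced, the measure is unique.
\end{thm}

Thus $W=\int_0^1\fP_tZ^\gamma\,dt$, whose drift is $\fP_1Z^\gamma-Z^\gamma$, is a strict Lyapunov function outside a ball.

We say that $K$ is \emph{in general position} if every line through the origin and every circle centred at the origin contains at most one pair $\pm k\in K$.

\begin{cor}\label{c:gen}
Let $K$ be in general position. Suppose that for each $k\in K$ there is a forced mode $\ell$, not parallel to $k$, with $|\ell|<|k|$. Then the conclusions of Theorem~\ref{t:unst} hold. On the square torus it is enough that $|k|>1$ for all $k\in K$ and that $(1,0)$ and $(0,1)$ are forced.
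\end{cor}

\begin{proof}
By Proposition~\ref{p:EHS}, each $U\in\Sigma\setminus\{0\}$ has the form $r\cos(k\cdot z+\varphi)$ with $k\in K$. Since $e_\ell$ is a complex linear combination of finitely many $b_j$, Lemma~\ref{l:Kolm}(b) gives Assumption~\ref{a:1}.
\end{proof}

\subsection{Proof of the theorem}
Let $R=\|\om(0)\|$ be large and $\eps=1/R$. The process $y(s)=\eps\,\om(\eps s)$ satisfies
\begin{equation}\label{resc}
dy+\big(B(y,y)+\eps\nu Ay\big)ds=\eps^{3/2}\sum b_j\,d\beta_j,\qquad\|y(0)\|=1,
\end{equation}
with new Brownian motions. In Steps 1--4 we write $x=\Pi y$, $v=y-x$ and
\[
S=\log^2\eps,\qquad \cD=\int_0^S\|\nabla v\|^2ds .
\]
Our goal is to show that, for small $\eps$ and uniformly in $y(0)$,
\begin{equation}\label{goal}
\PP(\cD>\eps^a)\ge1/6 .
\end{equation}

\noindent{\it Step 1: Lie derivatives.} Let $Y_0$ be the projection of $y$ to the modes from $(K+K)\setminus K$. For $x\in\Pi H$ and $m\ge1$ set
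\[
X(x)=-\Pi B(x,x),\quad Y_1(x)=-(I-\Pi)B(x,x),\quad Y_{m+1}(x)=DY_m(x)X(x).
\]
These are polynomial maps between finite-dimensional spaces. Suppose that all $Y_m$, $m\ge1$, vanish at a point. By analyticity, $Y_1$ then vanishes along the trajectory of $\dot x=X(x)$ through this point. That trajectory solves the Euler equation, so the point lies in $\Sigma$ by Proposition~\ref{p:EHS}.

By Hilbert's basis theorem there is $r$ such that $\Sigma=\{Y_1=\dots=Y_r=0\}$. By the \L ojasiewicz inequality there is $\vartheta>0$ such that
\begin{equation}\label{Loj}
\|X(x)\|\le C\dist(x,\Sigma)\le C'\Big(\sum_{m=1}^r\|Y_m(x)\|\Big)^{\vartheta},\qquad\|x\|\le2 .
\end{equation}

\noindent{\it Step 2: Matrosov functions.} Following \cite{MM,DLS}, we set $f_m=\la Y_{m-1},Y_m\ra$ for $1\le m\le r$. As long as $\|y\|\le2$, the drifts of $x$, $Y_m$ and $f_m$ under \eqref{resc} are
\begin{equation}\label{drifts}
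X(x),\qquad Y_{m+1},\qquad\|Y_m\|^2+\la Y_{m-1},Y_{m+1}\ra
\end{equation}
respectively, up to errors $O(\|v\|+\eps)$. Stop the martingale parts of $\|y\|^2$, $x$, $Y_0,\dots,Y_r$ and $f_1,\dots,f_r$ when $\|y\|=2$. Let $\Omega_\eps$ be the event that all of them are bounded by $\eps$ on $[0,S]$. Their quadratic variations are $O(\eps^3S)$, so $\PP(\Omega_\eps)\ge1-C\eps S$.

Consider the event $\Omega_\eps\cap\{\cD\le\eps^a\}$. On it the enstrophy balance gives $|\|y\|^2-1|\le C\eps$ on $[0,S]$, so no stopping occurs. With $a_m=a/3^m$ we claim that
\begin{equation}\label{ind}
\int_0^S\|Y_m\|^2ds\le C\eps^{a_m},\qquad\sup_{[0,S]}\|Y_m\|\le C\eps^{a_{m+1}},\qquad0\le m\le r .
\end{equation}
The first bound holds for $m=0$. For any $m$ it implies the second one. Indeed, every interval of length $\eps^{a_{m+1}}$ contains a point where $\|Y_m\|\le C\eps^{a_{m+1}}$, while $\|Y_m(s)-Y_m(s')\|\le C|s-s'|+2\eps$. Next, if both bounds hold for some $m<r$, we integrate the drift of $f_{m+1}$ and get
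\[
\int_0^S\|Y_{m+1}\|^2ds\le2\sup|f_{m+1}|+C\int_0^S\big(\|Y_m\|+\|v\|+\eps\big)ds+\eps\le C\eps^{a_{m+1}} .
\]
This proves \eqref{ind}.

By \eqref{Loj}, both $\dist(x,\Sigma)$ and $\|X(x)\|$ are bounded on $[0,S]$ by a positive power of $\eps$. By \eqref{drifts}, so is $\|x(s)-x(0)\|$. At some time $\|v\|^2\le C\eps^a$, hence $\|x(0)\|$ is close to $1$. Let $\Sigma_1=\{U\in\Sigma:\|U\|=1\}$. We have shown that
\begin{equation}\label{frozen}
\dist(x(0),\Sigma_1)+\sup_{[0,S]}\|x(s)-x(0)\|\le\eta(\eps)\qquad\text{on }\ \Omega_\eps\cap\{\cD\le\eps^a\},
\end{equation}
where $\eta(\eps)\to0$ is non-random and does not depend on $y(0)$.

\smallskip
\noindent{\it Step 3: two solutions cannot both stay near $U$.} Fix $U\in\Sigma_1$, take $j$ from Assumption~\ref{a:1}, and write $L=L_U$. Let $\cP(U,\delta)$ be the set of paths $y\in C([0,S];H)$ such that
\[
\sup\|y\|\le2,\qquad\sup\|\Pi y-U\|\le\delta,\qquad\int_0^S\|\nabla(I-\Pi)y\|^2ds\le\eps^a .
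\]
Let $y'$ solve \eqref{resc} with $y'(0)=y(0)$ and with $\beta_j(s)$ replaced by $\beta_j(s)+\min(s,1)$. We show that there is $\delta=\delta(U)>0$ such that, for small $\eps$,
\begin{equation}\label{sep}
\PP\big(y\in\cP(U,\delta)\ \text{ and }\ y'\in\cP(U,\delta)\big)=0 .
\end{equation}
Suppose that both paths lie in $\cP(U,\delta)$. The function $\xi=\eps^{-3/2}(y'-y)$ vanishes at $s=0$ and solves
\begin{equation}\label{xi}
\dot\xi+B(y,\xi)+B(\xi,y')+\eps\nu A\xi=b,\qquad b(s)=\mathbf 1_{[0,1]}(s)\,b_j .
\end{equation}

We first compare \eqref{xi} with the linearized Euler equation on an interval of fixed length $T$, which we relabel $[0,T]$. Let $\xi$ solve \eqref{xi} there with $\|\xi(0)\|\le1$, and let $\bar\xi$ solve $\dot{\bar\xi}=L\bar\xi+b$ with $\bar\xi(0)=\xi(0)$. Below $o(1)$ tends to zero as $\delta,\eps\to0$, uniformly in the paths, the interval and $\xi(0)$.

Splitting the Fourier series at $|p|=1/\eps$, we find
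\[
\|u(\xi)\|_{L^\infty}\le C|\log\eps|^{1/2}\|\xi\|+C\eps\|\nabla(I-\Pi)\xi\| .
\]
With $v'=(I-\Pi)y'$ this gives
\[
|\la B(\xi,y'-U),\xi\ra|\le\eps\nu\la A\xi,\xi\ra+C\big(\delta+|\log\eps|^{1/2}\|\nabla v'\|+\eps\|\nabla v'\|^2\big)\|\xi\|^2 .
\]
The integral of the bracket over $[0,T]$ is $o(1)$. Hence $\|\xi\|\le C_T$ and
\begin{equation}\label{enxi}
\|\xi(T)\|^2\le\|\xi(0)\|^2+2\int_0^T\la b-B(\xi,U),\xi\ra\,ds+o(1).
\end{equation}
The function $\bar\xi$ satisfies the same relation with equality and without $o(1)$.

Let $\phi$ be smooth and $s\le T$. We test the equation for $\xi-\bar\xi$ against $e^{(s-s')L^*}\phi$, $0\le s'\le s$. By \eqref{Bfacts},
\[
|\la\xi(s)-\bar\xi(s),\phi\ra|\le C_{\phi,T}\int_0^T\big(\|y-U\|+\|y'-U\|+\eps\big)ds'=o(1).
\]
Therefore
\begin{equation}\label{cpt}
\sup_{[0,T]}\|\mathcal C(\xi-\bar\xi)\|=o(1)\qquad\text{for every compact operator }\mathcal C .
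\end{equation}
As $B(\cdot,U)$ is compact, \eqref{enxi} and \eqref{cpt} imply
\begin{equation}\label{up}
\|\xi(T)\|\le\|\bar\xi(T)\|+o(1).
\end{equation}

Now choose $\lambda_0>0$ below the growth rate of $e^{tL}b_j$ and such that $L$ has no eigenvalue with real part $\lambda_0$. The essential growth bound of $e^{tL}$ is zero. So the spectral projection $P$ for the half-plane $\Re\lambda>\lambda_0$ has finite rank, and $\|e^{tL}(I-P)\|\le Ce^{\lambda_0't}$ for $t\ge0$ with some $\lambda_0'<\lambda_0$; see \cite[Theorem V.3.1]{EN}. In particular $Pb_j\ne0$. Since $\int_0^1e^{s\lambda}ds\ne0$ for $\Re\lambda>0$, also $\int_0^1e^{sL}Pb_j\,ds\ne0$. Hence we can fix $T\ge1$ so large that
\[
\|P\bar\xi(T)\|\ge\max\big(1,3\|P\bar\xi(0)\|\big),\qquad\|\bar\xi(T)\|\le2\|P\bar\xi(T)\|
\]
in each of the following two cases:
\begin{itemize}
\item $\bar\xi(0)=0$ and $b=\mathbf 1_{[0,1]}b_j$;
\item $1=\|\bar\xi(0)\|\le3\|P\bar\xi(0)\|$ and $b=0$.
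\end{itemize}
Take $\delta$ and $\eps$ so small that the errors in \eqref{up}, and in \eqref{cpt} with $\mathcal C=P$, are at most $1/4$. Then in both cases
\[
\|P\xi(T)\|\ge\max\big(3/4,\,2\|P\xi(0)\|\big),\qquad\|\xi(T)\|\le3\|P\xi(T)\| .
\]
We apply the first case on $[0,T]$. On the subsequent intervals of length $T$ we apply the second case, after normalizing $\xi$. This gives $\|P\xi(nT)\|\ge2^{n-2}$ for $T\le nT\le S$. As $S=\log^2\eps$ and $\|\xi\|\le4\eps^{-3/2}$, this is impossible for small $\eps$. So \eqref{sep} holds.

\smallskip
\noindent{\it Step 4: proof of \eqref{goal}.} Cover the compact set $\Sigma_1$ by finitely many balls with centres $U_i\in\Sigma_1$ and radii $\delta(U_i)/3$. We may assume that the event in \eqref{frozen} is non-empty, since otherwise \eqref{goal} is clear. Then for small $\eps$ there is a non-random $i$ such that $y\in\cP:=\cP(U_i,\delta(U_i))$ on this event.

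Let $p=\PP(y\notin\cP)$. By \eqref{sep}, the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
1-p\le\PP(y'\notin\cP)=\EE\big(\mathbf 1_{\{y\notin\cP\}}\,e^{\beta_j(1)-1/2}\big)\le(ep)^{1/2}.
\]
Hence $p>1/5$, and $\PP(\cD>\eps^a)\ge p-C\eps S\ge1/6$.

\smallskip
\noindent{\it Step 5: the drift inequality.} We return to the original variables, in which \eqref{goal} reads
\begin{equation}\label{short}
\PP\Big(\int_0^{R^{-1}\log^2R}\|\nabla v\|^2dt>R^{1-a}\Big)\ge\frac16 .
\end{equation}
Let $J=\int_0^1\|\nabla v\|^2dt$, and let $M^*$ be the maximum over $[0,1]$ of the modulus of the martingale part of $Z$. Since $[Z]\le CZ$, Burkholder's inequality gives $\EE(M^*)^n\le C_nR^n$ for all $n$. We claim that
\begin{equation}\label{J}
\EE J\ge cR^{2-2a}.
\end{equation}
This is clear if $\EE J\ge R^2/(100\nu)$. Otherwise, by \eqref{bal} and Chebyshev's inequality, $R/2\le\|\om\|\le2R$ on $[0,1]$ with probability at least $1/2$. The interval $[0,1]$ contains at least $cR/\log^2R$ disjoint intervals of length $2R^{-1}\log^2(2R)$. By the Markov property and \eqref{short}, each of them contributes at least $(R/2)^{1-a}/12$ to $\EE J$. This proves \eqref{J}.

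Put $\bar Z=R^2+\sigma_Z+M^*$. By \eqref{bal}, $0\le Z(\om(1))\le\bar Z-2\nu J$. So
\[
\EE Z(\om(1))^\gamma\le\EE\bar Z^\gamma-2\nu\EE\big(\bar Z^{\gamma-1}J\big)\le R^{2\gamma}+CR^{2\gamma-1}-cR^{2\gamma-2a}.
\]
As $2a<1$, this is \eqref{drift} for large $R$. For bounded $R$ the left-hand side is bounded. Iterating \eqref{drift}, we bound the long-time averages of every power of $Z$, uniformly in the initial condition. Lemma~\ref{l:KB} gives the remaining assertions. \qed

\section{Undamped eigenspaces}\label{s:shell}

\subsection{The setting}
Let $K$ lie on a circle $|k|=\kappa$. Then $B(x,x)=0$ for every $x\in\Pi H$, so $\Sigma=\Pi H$. Instability of such flows is hard to establish even in special cases \cite{CCDV}, and we do not use it. Set
\[
\Lambda=8\sigma_Z/\sigma_E,\qquad D=\{\ell\in\Gamma:\ |\ell|^2<2\Lambda\}.
\]
Let $d$ be the least distance between two distinct points of $K$. Let $\theta$ be the least value of $|\sin\angle(k,\ell)|$ for $k\in K$ and $\ell\in D$.

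\begin{thm}\label{t:shell}
There is $C_0$, depending only on $\Gamma$ and $\Lambda$, with the following property. If $\theta d\ge C_0$, then \eqref{NS} has a stationary measure, and $\int Z\,d\mu<\infty$ for every stationary measure $\mu$. If all modes are forced, the measure is unique.
\end{thm}

\begin{cor}\label{c:shell}
Fix the noise on the square torus. The conclusions of Theorem~\ref{t:shell} hold for $K=\{k\in\Z^2:|k|^2=\lambda\}$, for all eigenvalues $\lambda$ of $-\Delta$ outside a set of relative density zero.
\end{cor}

\begin{proof}
We count the exceptional $\lambda\le X^2$, in the spirit of \cite{BR}. The inequality $\theta<X^{-1/2}$ requires a point of $K$ in one of finitely many strips of length $2X$ and width $2X^{1/2}$. So it holds for $O(X^{3/2})$ eigenvalues.

If $d<X^{3/4}$, then $K$ has a point on a line $2k\cdot m=|m|^2$ with $m\in\Z^2$, $0<|m|<X^{3/4}$. This line contains $O(X\gcd(m)/|m|)$ lattice points with $|k|\le X$. Summing over $m$, we get $O(X^{7/4}\log X)$ eigenvalues.

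For all other $\lambda\le X^2$ we have $\theta d\ge X^{1/4}$. By Landau's theorem, the total number of eigenvalues $\lambda\le X^2$ is of order $X^2/\sqrt{\log X}$.
\end{proof}

\subsection{Proof of the theorem}
The noise decreases $Z-\Lambda E$ at the rate $7\sigma_Z$, and viscosity increases it only through the modes from $D$. We compensate for these modes by a corrector. Write $v=v^-+v^+$, where $v^-$ is the projection to $D$, and let $R=\|\om\|$. Consider
\begin{equation}\label{Wshell}
W=Z\,g(E/Z)+4\nu\Lambda F,\qquad F=\frac1Z\Re\sum_{k\in K,\ \ell\in D}\frac{\om_{k+\ell}\,\bar\om_k\,\bar\om_\ell}{c(k,\ell)} .
\end{equation}
Here $g$ is smooth, $-\Lambda\le g'\le0$, $g(r)=1-\Lambda r$ for $r\le1/(24\Lambda)$, and $g$ is constant for $r\ge1/(12\Lambda)$. We multiply $W$ by a smooth function of $Z$ which vanishes near $0$ and equals $1$ for $Z\ge1$.

In this proof $C$ depends only on $\Gamma$ and $\Lambda$, while $C_K$ may also depend on $K$, $\nu$ and the noise. Since $2\kappa\ge d\ge C_0$, we may assume that $d$ and $\kappa$ are large. Then for $k\in K$ and $\ell\in D$ we have
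\[
k+\ell\notin K,\qquad|k+\ell|\ge\kappa/2,\qquad|c(k,\ell)|\ge\theta\kappa/C .
\]

\noindent{\it Step 1: the corrector.} We differentiate $F$ along the Euler flow, which preserves $Z$. By \eqref{cpq},
\[
\dot\om_{k+\ell}=-\sum_{p\in K}c(p,q)\,\om_pv_q-B(v,v)_{k+\ell},\qquad q=k+\ell-p .
\]
The terms with $p=k$ contribute exactly $-\|x\|^2\|v^-\|^2/Z$.

For $p\ne k$ we have $d/2\le|q|\le3\kappa$, so $|c(p,q)|\le9\kappa/|q|$. A non-zero vector is a difference of two points of a circle in at most two ways. By the Cauchy--Schwarz inequality, these terms contribute at most
\[
\frac{C}{\theta Z}\sum_{\ell\in D}|\om_\ell|\sum_{k\ne p}|\om_k||\om_p|\frac{|v_q|}{|q|}\le\frac{C}{\theta d^2}\|v^-\|\,\|\nabla v\| .
\]

The remaining terms come from $B(v,v)_{k+\ell}$, $\dot\om_\ell$ and $\dot\om_k$. To estimate them, note that $B(\om,\om)=B(x,v)+B(v,\om)$ and $\|u(x)\|_{L^\infty}\le C\|x\|$. With \eqref{Bfacts} this gives
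\[
\|B(v,v)\|\le C\|\nabla v\|^2,\qquad|\dot\om_\ell|\le CR\|v\|,\qquad\|\dot x\|\le C\kappa R\|\nabla v\| .
\]
Moreover, $\sum_{k\in K}|\om_{k+\ell}|^2\le4\kappa^{-2}\|\nabla v\|^2$. So each of the three groups of terms is bounded by $C(\theta\kappa)^{-1}\|\nabla v\|^2$.

The function $F$ is homogeneous of degree one, and its numerator is a polynomial in finitely many modes, quadratic in $v$. Hence viscosity and noise add at most $C_K(1+\|\nabla v\|^2)/R$ to its drift. Altogether, for $R\ge1$,
\begin{equation}\label{LF}
\Lc F\le-\frac{\|x\|^2}{Z}\|v^-\|^2+\frac{C}{\theta d}\|\nabla v\|^2+\frac{C_K}{R}\big(1+\|\nabla v\|^2\big).
\end{equation}

\noindent{\it Step 2: the drift of $W$.} Let $r=E/Z$. The partial derivatives of $Zg(E/Z)$ in $Z$ and $E$ are $g-rg'\ge11/12$ and $g'$. Also $2\Lambda\|v^+\|^2\le\|\nabla v\|^2$. By \eqref{bal},
\begin{equation}\label{LW0}
\Lc\big(Zg(E/Z)\big)\le-\tfrac56\nu\|\nabla v\|^2+2\nu|g'|\,\|v^-\|^2+
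\begin{cases}-7\sigma_Z,&r<1/(24\Lambda),\\ C_K,&r\ge1/(24\Lambda).\end{cases}
\end{equation}
In the second case $\|v\|^2\ge Z/C$, because $E\le\kappa^{-2}Z+C\|v\|^2$. For the term $2\nu|g'|\,\|v^-\|^2$ there are three possibilities.
\begin{itemize}
\item If $\|x\|^2\ge Z/2$, it is cancelled by the first term of \eqref{LF}, multiplied by $4\nu\Lambda$.
\item If $\|v^-\|^2\ge Z/6$, then $r\ge1/(12\Lambda)$, and the term vanishes.
\item Otherwise $\|v^+\|^2\ge2\|v^-\|^2$, and the term is at most $\frac12\nu\|\nabla v\|^2$.
\end{itemize}
Choosing first $C_0$ and then $R_0$ large, we obtain from \eqref{LF} and \eqref{LW0}
\begin{equation}\label{LWshell}
\Lc W\le-6\sigma_Z-\tfrac1{12}\nu\|\nabla v\|^2\qquad\text{for }R\ge R_0 .
\end{equation}

\noindent{\it Step 3: conclusion.} For large $R$ we have $W\ge Z/2$. If $r<1/(24\Lambda)$, the gradient of $W$ equals $2(1-\Lambda\kappa^{-2})x$ up to an error of norm at most $C_K(1+\|v\|)$. Otherwise its norm is at most $C_KR\le C_K'\|v\|$. So
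\[
[W]\le5\sigma_ZZ+C_K(1+\|v\|^2).
\]
By \eqref{LWshell}, $\Lc W^2=2W\Lc W+[W]\le-\sigma_ZZ+C_K$ for large $R$. For bounded $R$ we have $\Lc W^2\le C_K(1+\|\nabla v\|^2)$. In view of \eqref{bal}, for a large constant $C_1$,
\[
\Lc(W^2+C_1Z)\le-\sigma_ZZ+C_K\qquad\text{everywhere}.
\]
This bounds the long-time averages of $Z$, and Lemma~\ref{l:KB} applies. \qed

\section{Undamped lowest mode}\label{s:non}

\subsection{Absence of stationary measures}
In this section $\pm k$ are the only shortest vectors of $\Gamma$, and $K=\{\pm k\}$.

\begin{thm}\label{t:non}
Suppose that either $k$ is forced, or $p$ and $p+k$ are forced for some $p$ not parallel to $k$ with $|p|\ne|p+k|$. Then \eqref{NS} has no stationary measure. Consequently, $t^{-1}\int_0^t\EE\|\om(s)\|^2ds\to\infty$ for every initial condition.
\end{thm}

\begin{cor}\label{c:dich}
Let $k_1$ be a shortest vector of $\Gamma$, and let $k_2$ be shortest among those not parallel to $k_1$. Suppose that $|k_1|<|k_2|<2|k_1|$ and that all modes are forced. Then equation \eqref{NS} with $K=\{\pm m\}$, $m\in\Gamma$, has a stationary measure if and only if $m\ne\pm k_1$. In that case the measure is unique.
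\end{cor}

\begin{proof}
For $m=\pm k_1$ apply Theorem~\ref{t:non}. For any other $m$, one of $k_1,k_2$ is shorter than $m$ and not parallel to it, and Corollary~\ref{c:gen} applies.
\end{proof}

\subsection{Proof of the theorem}
Write $v=v^\parallel+v^\perp$, where $v^\parallel$ contains the modes parallel to $k$. Let $R=\|x\|$.

\smallskip
\noindent{\it Step 1: two quadratic functions.} The function $Q=Z-|k|^2E$ is comparable to $\|v\|^2$. By \eqref{bal}, $\Lc Q\le C-c\|\nabla v\|^2$, and $[Q]\le CQ$. So for $n\ge1$
\begin{equation}\label{LQ}
\Lc(1+Q)^n\le C_n-c_n(1+Q)^{n-1}\|\nabla v\|^2 .
\end{equation}
By Lemma~\ref{l:KB}(b), $Q$ has all moments under any stationary measure.

Let $V=E(\om)-E(v^\parallel)=E(x)+E(v^\perp)$. By the hypothesis on the noise, $\sigma:=\sum V(b_j)>0$. The component of $B(\om,\om)$ on the modes parallel to $k$ comes only from $B(v^\perp,v^\perp)$. By \eqref{Bfacts} and the embedding $H^1\subset L^4$,
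\[
\Lc V=\sigma-2\nu\|v^\perp\|^2+2\la B(v^\perp,v^\perp),(-\Delta)^{-1}v^\parallel\ra\ge\sigma-C(1+\|v\|)\|v^\perp\|^2 .
\]
We fix a small $\delta>0$ and use \eqref{LQ} with $n=2$. By Young's inequality there are $c_*,M>0$ such that
\begin{equation}\label{LV}
\Lc\big(V-\delta(1+Q)^2\big)\ge\tfrac34\sigma+c_*(1+Q)\|\nabla v\|^2-M\|v^\perp\|^2 .
\end{equation}

\noindent{\it Step 2: the corrector.} Write $x=RU$. All the functions $U$ are translates of one Kolmogorov flow. By \eqref{LU}, on the modes not parallel to $k$ the operator $L_U$ is skew-adjoint for the scalar product defined by $Q$. By Lemma~\ref{l:Kolm}(a) it has no eigenvalues there. The RAGE theorem for compact operators \cite[Section 5.4]{CFKS} then gives, for each $N$,
\begin{equation}\label{RAGE}
\frac1T\int_0^T\|\Pi_Ne^{tL_U}v^\perp\|^2dt\le\eta_N(T)\|v^\perp\|^2,\qquad\lim_{T\to\infty}\eta_N(T)=0 .
\end{equation}
This way of exploiting a continuous spectrum goes back to \cite{CKRZ}, and was applied to Kolmogorov flows in \cite{LX}. Define
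\[
G=\frac1R\int_0^T\Big(1-\frac tT\Big)\|\Pi_Ne^{tL_U}v^\perp\|^2dt\qquad\text{for }R\ge1,
\]
and cut $G$ off smoothly for $R<1$. It is a quadratic form in $v^\perp$ with a smooth kernel, and it depends smoothly on $x$.

The drift of $v^\perp$ is $RL_Uv^\perp-B(v,v)^\perp-\nu Av^\perp$, and that of $x$ is $-\Pi B(v^\perp,v^\perp)$. Integrating by parts in $t$, we see that $RL_Uv^\perp$ contributes to $\Lc G$ the left-hand side of \eqref{RAGE} minus $\|\Pi_Nv^\perp\|^2$. Every other contribution contains at most four factors $v$ and at least one factor $1/R$. So for $R\ge 1$
\[
\Lc G\le-\|v^\perp\|^2+\big(N^{-2}+C\eta_N(T)\big)\|\nabla v\|^2+C_{N,T}\,(1+Q)^2/R .
\]
Set $W=V-\delta(1+Q)^2-MG$. We choose $N$, then $T$, and then $R_0$ large. By \eqref{LV},
\begin{equation}\label{LWnon}
\Lc W\ge\sigma/2\qquad\text{for }R\ge R_0 .
\end{equation}
It is also clear from the definitions that
\begin{equation}\label{Wb}
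\big|W-|k|^{-2}R^2+\delta(1+Q)^2\big|\le C(1+Q),\qquad[W]\le C\big(R^2+(1+Q)^3\big).
\end{equation}
In particular, there is $W_0$ such that $W>W_0$ implies $R>R_0$.

\smallskip
\noindent{\it Step 3: $W\le W_0$ on the support of a stationary measure $\mu$.} Let $\chi$ be a smooth non-decreasing function which vanishes exactly on $(-\infty,W_0]$ and is bounded. Let $\psi$ be smooth and non-increasing, with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. Define $\phi_n$ by $\phi_n(W_0)=0$ and $\phi_n'(w)=\chi(w)\psi(w/n)$. Then $\phi_n$ is bounded and $\phi_n''\ge-Cn^{-1}\mathbf 1_{[n,2n]}$.

By \eqref{Wb}, $[W]\le C(n+(1+Q)^3)$ on the set $\{W\le2n\}$. So the martingale part of $\phi_n(W)$ along a stationary solution is square integrable. It\^o's formula, stationarity and \eqref{LWnon} give
\[
\frac\sigma2\int\phi_n'(W)\,d\mu\le C\mu(W\ge n)+\frac Cn\int(1+Q)^3d\mu .
\]
Letting $n\to\infty$, we get $\int\chi(W)\,d\mu=0$. As $W$ is continuous, $W\le W_0$ on $\supp\mu$.

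\smallskip
\noindent{\it Step 4: $W$ is unbounded on $\supp\mu$.} We use the fast controls of \cite{AS,GHM}. Let $\om_0\in\supp\mu$ and let $f$ be a finite linear combination of the $b_j$. We claim that
\begin{equation}\label{supp}
\om_0+f\in\supp\mu,\qquad\om_0-B(f,f)\in\supp\mu .
\end{equation}
Replace the path $\sum b_j\beta_j$ in \eqref{NS} by a smooth path $\zeta(t)\in\R f$ with $\zeta(0)=0$. The solution depends continuously on the initial condition and on the path, so the resulting solution from $\om_0$ stays in $\supp\mu$.

On $[0,n^{-2}]$ take either $\zeta=n^2tf$, or $\zeta=n\,h(n^2t)f$ with $h(0)=h(1)=0$ and $\int_0^1h^2=1$. The function $w=\om-\zeta$ solves $\dot w+B(w+\zeta,w+\zeta)+\nu A(w+\zeta)=0$. Hence
\begin{equation}\label{enw}
\tfrac12\tfrac d{dt}\|w\|^2\le Cn(1+\|w\|^2)-\la B(\zeta,\zeta),w\ra ,
\end{equation}
and $w$ is bounded on $[0,n^{-2}]$ uniformly in $n$. Let $\bar w(t)=\om_0-\int_0^tB(\zeta,\zeta)$. Testing the equation against smooth functions, we see that $w-\bar w\to0$ weakly, uniformly in $t$. Then \eqref{enw} gives $\|w(n^{-2})\|\le\|\bar w(n^{-2})\|+o(1)$. So $w(n^{-2})$ converges strongly, to $\om_0$ in the first case and to $\om_0-B(f,f)$ in the second. This proves \eqref{supp}.

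It follows that $\om_0+r\cos(k\cdot z)\in\supp\mu$ for all $r\in\R$. If $k$ is forced, this is the first inclusion in \eqref{supp}. Otherwise let $q=p+k$ and apply the second inclusion successively to
\[
f_1=\cos(p\cdot z)+r'\cos(q\cdot z),\qquad f_2=\sin(p\cdot z)+r'\sin(q\cdot z).
\]
By \eqref{cpq}, $B(f_1,f_1)+B(f_2,f_2)=-r'c(p,q)\cos(k\cdot z)$, and $c(p,q)\ne0$.

By \eqref{Wb}, $W(\om_0+r\cos(k\cdot z))\to\infty$ as $r\to\infty$, which contradicts Step 3. So there is no stationary measure. The last assertion of the theorem follows from Lemma~\ref{l:KB}(a). \qed

\section{Remaining questions}\label{s:open}

On the square torus, Corollary~\ref{c:gen} covers every set $K=\{\pm k\}$ except those with $|k|=1$. Theorem~\ref{t:non} does not apply to these. For $k=(0,1)$ the damped mode $(1,0)$ lies in the kernel of $L_U$ and is not controlled by $Q$, so Steps 1 and 2 of that proof fail. We do not know the answer in this case.

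For a general set $K$, Theorem~\ref{t:unst} reduces existence to a question on the linearized Euler equation. We have verified Assumption~\ref{a:1} only when $\Sigma$ consists of Kolmogorov flows. Theorem~\ref{t:shell} avoids this question for most circles, but not for all of them.

Finally, our existence results allow a finite-dimensional noise, whereas uniqueness is proved only when all modes are forced. It would be interesting to prove uniqueness and mixing under the hypotheses of \cite{HM}, and to treat deterministic forces.

\end{document}
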